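# Exact Particle Production in de Sitter Thin Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the creation of scalar particles inside a reflecting thin bubble that separates two de Sitter regions, without the adiabatic approximation used so far. The Bogoliubov coefficients, with all couplings between modes retained, are reduced to quadratures for any mass, angular momentum and bubble size. For a massless field, the occupation number of each mode grows as $Ht/(\pi j_{l,n})$, where $j_{l,n}$ is the Bessel zero that labels the mode. This rate is the same for all bubbles, whereas the adiabatic equation gives a growth proportional to $t^2$. A small mass stops the growth at $3H^2/(2\pi m^2j_{l,n})$. For every nonzero mass the final spectrum falls as $\mathcal A/j_{l,n}$, with $\mathcal A$ an explicit integral of Legendre functions. For $m^2\le2H^2$ we prove that $\mathcal A$ decreases with the mass and increases with the terminal velocity of the wall. For heavy fields it is exponentially larger than the Gibbons–Hawking factor.

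## I. Introduction

The wall of an inflating bubble may act as a moving mirror for the fields inside it. Teppa Pannia, Perez Bergliaffa and Pinto-Neto [1] studied this effect for a test scalar field, with a Dirichlet condition on the thin wall between two de Sitter regions [2]. They used the adiabatic approximation of Ref. [3], which discards the couplings between cavity modes. Their numerical results indicate that particle creation decreases with the mass, increases with the parameter $u$ that fixes the trajectory, and is stronger than in flat spacetime.

Mode couplings have been included for small oscillations of spheres in flat spacetime [4]. Exact results exist for a comoving sphere in de Sitter spacetime [5], and for massless fields with uniformly accelerated spherical mirrors in flat spacetime [6]. In the theory of bubble nucleation, the field equation is separated in coordinates adapted to the $SO(3,1)$ symmetry of the wall, and particles are defined on hyperbolic slices [7, 8]. Production by expanding phase-transition walls was recently examined in Ref. [9]. To our knowledge, the problem posed in Ref. [1] has not been solved with the couplings retained.

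We solve it here, borrowing the separation of variables of Refs. [7, 8] and the transformation operators of scattering theory [10]. The results are:

1. an exact formula for the Bogoliubov matrix, eqs. (2.10)–(2.12);
2. the growth and saturation of the occupation numbers of light fields, eq. (3.7), which differ from the adiabatic prediction at leading order;
3. the final spectrum at high frequency for all nonzero masses, eq. (3.11), for which the three trends observed in Ref. [1] are proved when $m^2\le2H^2$.

Section II describes the model and constructs its exact modes. Section III derives the particle numbers, and Section IV discusses them. Two appendices contain the supporting estimates. No numerical computation is used.

## II. Exact modes in an expanding shell

### A. General framework

We use units $\hbar=c=H=1$. The interior metric is $ds^2=\eta^{-2}(d\eta^2-d\vec x^{\,2})$, with $-1\le\eta<0$. Write a partial wave of a minimally coupled field of mass $m\ge0$ as $\Phi=-\eta\,\psi(\eta,r)Y_l/r$, where $Y_l$ is a real spherical harmonic. Then

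$$\ddot\psi-\psi_{rr}+\Big[\frac{l(l+1)}{r^2}-\frac{\lambda}{\eta^2}\Big]\psi=0,\qquad \lambda=2-m^2=\nu(\nu+1).\tag{2.1}$$

Dots denote $\partial_\eta$, and

$$p=\sqrt{9/4-m^2},\qquad \nu=p-\tfrac12,\qquad \Delta=\tfrac32-p .$$

Imaginary $p$ is allowed. The field is regular at the origin and vanishes on the wall $r=a(\eta)$, where [1, 2]

$$a(\eta)=\sqrt{u^{-2}+(\eta+1)^2},\qquad a_i=\frac1u,\qquad a_f=\frac1v,\qquad v\equiv\frac{u}{\sqrt{1+u^2}}.\tag{2.2}$$

The constant $u>0$ is fixed by the wall tension and the two cosmological constants.

Although the radius tends to $a_f$, the peculiar velocity $\dot a$ tends to $v\neq0$. The mode couplings, which involve $\dot a/a$, therefore never switch off.

### B. Vacuum states and particle number

We adopt the vacua of Ref. [1]. The "in" state is the Bunch–Davies vacuum of a comoving sphere of radius $a_i$ at $\eta=-1$. At cosmic time $t$, with $\eta_*=-e^{-t}$, particles are defined by the Bunch–Davies vacuum of a comoving sphere of radius $a_*=a(\eta_*)$.

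Let $k=j_{l,n}$ and $k'=j_{l,n'}$ be zeros of the spherical Bessel function $j_l$, and set $\omega=k/a_*$ and $\omega'=k'/a_i$. Define

$$w(z)=e^{i\pi(2p+1)/4}\sqrt{\frac{\pi z}{2}}\,H^{(1)}_p(z),\qquad S_n(y)=\frac{y\,j_l(ky)}{j_l'(k)}.\tag{2.3}$$

Thus $w\sim e^{iz}$ at large $z$, and $S_n'(1)=k$. The normalised modes are $U^{(i)}_{n'}/\sqrt{k'}$ and $U^{(f)}_n/\sqrt k$, with

$$U^{(i)}_{n'}=w(-\omega'\eta)\,S_{n'}(r/a_i),\qquad U^{(f)}_n=w(-\omega\eta)\,S_n(r/a_*).\tag{2.4}$$

Let $F_n$ be the finite-energy solution of the moving-wall problem that has the Cauchy data of $U^{(f)}_n$ at $\eta_*$. It is unique because the wall is timelike. With $\Omega(f_1,f_2)=\int_0^{a_i}(f_1\dot f_2-\dot f_1f_2)\,dr$ evaluated at $\eta=-1$, the Bogoliubov coefficients and occupation numbers are

$$\beta_{nn'}=-\frac{i\,\Omega(U^{(i)}_{n'},F_n)}{\sqrt{kk'}},\qquad N_{ln}(t)=\sum_{n'}|\beta_{nn'}|^2.\tag{2.5}$$

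When the couplings are dropped, this reduces to the definition in Ref. [1].

### C. Solution of the coupled problem

The function $U^{(f)}_n$ solves eq. (2.1) and has the required final data, but it does not vanish on the wall at earlier times. Hence

$$F_n=U^{(f)}_n-G,\qquad G|_{\rm wall}=g\equiv U^{(f)}_n(\eta,a(\eta)),\tag{2.6}$$

where $G$ is a solution with zero data at $\eta_*$. We set $g=0$ for $\eta>\eta_*$, which keeps $g$ continuous.

Label outgoing light rays by $x=r-\eta-a_f$. Only those with $x>0$ reach the wall, and for $\eta\ge-1$ they lie in $r>a_f-1>0$. There are thus no repeated reflections. The region $x>0$ of the bubble is covered by the coordinates

$$r-\eta=a_f\coth\frac{\tau+\xi}2,\qquad r+\eta=a_f\tanh\frac{\tau-\xi}2.\tag{2.7}$$

With $\Theta=a_f/(\sinh\tau+\sinh\xi)$, one has $r=\Theta\cosh\tau$, $-\eta=\Theta\cosh\xi$ and $d\eta^2-dr^2=\Theta^2(d\tau^2-d\xi^2)$. Eq. (2.1) becomes

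$$\psi_{\tau\tau}+\frac{l(l+1)}{\cosh^2\tau}\psi=\psi_{\xi\xi}+\frac{\nu(\nu+1)}{\cosh^2\xi}\psi.\tag{2.8}$$

Since $\tanh\xi=(r^2-\eta^2-a_f^2)/(2a_f\eta)$, the wall is at rest at $\xi_0=\operatorname{arcsinh}u$. Its history starts at $\tau_i=\operatorname{arcsinh}(1/u)$, and the region of interest has $\xi\ge\xi_0$ and $\tau\ge\tau_i$.

An outgoing ray meets the wall at the time $\sigma=\tau+\xi-\xi_0$, and $x=2a_f/(e^{\sigma+\xi_0}-1)$. We denote by $\tau_*,x_*$ the values on the wall at $\eta_*$, and by $x_i=a_i+1-a_f$ the value of $x$ on the wall at $\tau_i$.

Eq. (2.8) has the solutions $e^{-s\sigma}D_\nu(s,\xi)D_l(s,\tau)$, where

$$D_\nu(s,\xi)=\Gamma(1+s)\,e^{s\xi}\,\mathsf P_\nu^{-s}(\tanh\xi)={}_2F_1\Big(-\nu,\nu+1;1+s;\frac1{1+e^{2\xi}}\Big)\tag{2.9}$$

and $\mathsf P$ is the Legendre function on $(-1,1)$. Appendix A shows that $D_\nu(s,\xi_0)\ne0$ for $\operatorname{Re}s\ge0$. Extend $g$ smoothly to $\tau<\tau_i$ with compact support. Then

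$$G=\int_{\operatorname{Re}s=l+1}\frac{ds}{2\pi i}\,e^{-s\sigma}\,\frac{D_\nu(s,\xi)}{D_\nu(s,\xi_0)}\,D_l(s,\tau)\,\hat g(s),\qquad \hat g(s)=\int e^{s\tau'}D_l(-s,\tau')\,g(\tau')\,d\tau'.\tag{2.10}$$

To verify this, note that $\hat g=O(|s|^{-2}e^{\tau_*\operatorname{Re}s})$. The integral is therefore an absolutely convergent superposition of solutions. Moving the contour to the right shows that it vanishes for $\sigma>\tau_*$, so it has zero final data and extends by zero to $x\le0$.

On the wall, the product $D_l(s,\tau)D_l(-s,\tau')$ equals $1$ plus a rational function of $s$ that decays at infinity. The term $1$ gives $g(\tau)$ by Laplace inversion. The rational term gives zero for $\tau'<\tau$, on closing the contour to the right. For $\tau'>\tau$ it gives the sum of the residues of

$$\frac{\pi s}{\sin\pi s}\,\mathsf P_l^{-s}(\tanh\tau)\,\mathsf P_l^{s}(\tanh\tau')$$

at $s=\pm1,\dots,\pm l$. These cancel in pairs, because $\mathsf P_l^{-j}\propto\mathsf P_l^{j}$. Hence $G=g$ on the wall, which proves eq. (2.10).

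It remains to evaluate eq. (2.5). By current conservation, $\Omega(U^{(i)}_{n'},G)$ equals the flux through the ingoing null segment $\mathcal L$ given by $r+\eta=a_i-1$, $0\le x\le x_i$. This flux is $\int(G\,dU^{(i)}_{n'}-U^{(i)}_{n'}dG)$, and the product $GU^{(i)}_{n'}$ vanishes at both ends. We obtain

$$\boxed{\;i\sqrt{kk'}\,\beta_{nn'}=\Omega_0-2\int_{\mathcal L}G\,dU^{(i)}_{n'}\;}\tag{2.11}$$

with $\mathcal L$ oriented towards increasing $x$. The overlap $\Omega_0=\Omega(U^{(i)}_{n'},U^{(f)}_n)$ follows from Green's identity for the radial equation:

$$\Omega_0=-g(\tau_i)\,\omega'w(\omega')\,\frac{L(\omega)-L(\omega')}{\omega^2-\omega'^2},\qquad L(z)\equiv z\frac{d\ln w}{dz}.\tag{2.12}$$

Eqs. (2.10)–(2.12) are exact for all $u$, $m$, $l$ and $t$.

## III. Particle creation: Analytical results

Throughout this section $u$ and $l$ are fixed, and $C,c$ denote positive constants. We need two facts about the segment $\mathcal L$.

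First, Appendix A shows that on $\mathcal L$ eq. (2.10) takes the form

$$G(\sigma)=g(\sigma)+\int_0^\infty[R(y)+Q(\sigma,y)]\,g(\sigma+y)\,dy,\qquad 1+\int_0^\infty R(y)e^{-sy}dy=\frac1{D_\nu(s,\xi_0)}.\tag{3.1}$$

Here $|R|\le Ce^{-\epsilon y}$ for some $0<\epsilon\le1/2$. The kernel $Q$ is analytic in $\sigma$ on a half-strip $\operatorname{Re}\sigma\ge\tau_i$, $|\operatorname{Im}\sigma|\le d$. Both $Q$ and its $\sigma$-derivatives are $O(e^{-\operatorname{Re}\sigma-\epsilon y})$ there. These bounds are uniform for bounded $m$.

Second, $r$ and $\eta$ stay away from zero on $\mathcal L$. The large-argument expansions of the Hankel functions then give

$$2iU^{(i)}_{n'}=e^{i\omega'}\big[e^{i\omega'(x-x_i)}(1+\varepsilon_1)-1-\varepsilon_2\big],\qquad \Omega_0=-ie^{i\omega'}g(\tau_i)\frac{\omega'}{\omega+\omega'}\big[1+O(1/\omega')\big].\tag{3.2}$$

The functions $\varepsilon_{1,2}(x)$ are analytic and $O(1/\omega')$ near $[0,x_i]$. The second formula is uniform in $\omega\ge\pi v$, because $dL/dz=i+O(z^{-2})$.

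### A. Growth and saturation of the occupation numbers

Fix $n$, and consider first $0\le m\le1$, so that $0\le\Delta<2/5$. The following estimates are uniform in $m$, $t$ and $n'$.

On the wall, $\zeta\equiv-\eta=(1+u^2)/[u(\sinh\tau+u)]$. The two factors of $g$ are

$$S_n(a/a_*)=-\omega v(\zeta-\zeta_*)[1+O(\zeta)],\qquad w(\omega\zeta)=w_0(\omega\zeta)^{\Delta-1}[1+O(\zeta^2)],$$

with $|w_0|=2^{p-1/2}\Gamma(p)/\sqrt\pi=1+O(\Delta)$. For $\tau_i\le\tau\le\tau_*$ it follows that

$$g=g_0e^{-\Delta\tau}\big[1+O(e^{-\tau})+O(e^{\tau-\tau_*})\big],\qquad |g_0|=v[1+O(\Delta)].\tag{3.3}$$

The error terms keep their order when differentiated twice.

Eq. (3.1) multiplies the leading term by $1/D_\nu(\Delta,\xi_0)$. Since $D_1(s,\xi_0)=(s+v)/(s+1)$, we have $D_\nu(\Delta,\xi_0)=v+O(\Delta)$, and the velocity of the wall cancels. For $x_*\le x\le x_i$ we get

$$|G|=x^\Delta[1+O(\mathcal E)],\qquad |xG_x|+|x^2G_{xx}|\le Cx^\Delta\mathcal E,\qquad \mathcal E(x)\equiv\Delta+x^\epsilon+(x_*/x)^\epsilon.\tag{3.4}$$

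The term $x^\epsilon$ covers $Q$ and the first error in eq. (3.3). The term $(x_*/x)^\epsilon$ covers the second error, the truncation of the integral at $y=\tau_*-\sigma$, and the endpoint term in $G_{xx}$.

By eq. (3.4), $\int|G_x|\,dx\le C$. Integrate eq. (2.11) by parts and insert eq. (3.2). The non-oscillating part of $U^{(i)}_{n'}$ cancels $\Omega_0$, since $G(x_i)=g(\tau_i)$. This leaves

$$\sqrt{kk'}\,|\beta_{nn'}|=|I|+O(1/\omega'),\qquad I=\int_{x_*}^{x_i}e^{i\omega'x}G_x\,dx.\tag{3.5}$$

If $x_1=1/\omega'$ lies in $[x_*,x_i]$, write

$$I=G(x_1)+\int_{x_*}^{x_1}(e^{i\omega'x}-1)G_x\,dx+\int_{x_1}^{x_i}e^{i\omega'x}G_x\,dx .$$

Use $|e^{i\omega'x}-1|\le\omega'x$ in the first integral, and integrate the second by parts. As $\Delta+\epsilon<1$, both are $O(x_1^\Delta\mathcal E(x_1))$. If $x_1<x_*$, integrate by parts over the whole range. Thus

$$|I|=\begin{cases}\omega'^{-\Delta}\big[1+O\big(\Delta+\omega'^{-\epsilon}+(\omega'x_*)^\epsilon\big)\big],&1/x_i\le\omega'\le1/x_*,\\[2pt] O\big(1/(\omega'x_*)\big),&\omega'>1/x_*.\end{cases}\tag{3.6}$$

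We now sum over $n'$, using $k'=\pi n'+O(1)$ and $(1-v)e^{-t}\le x_*\le e^{-t}$. Every error term gives a bounded contribution, as do the finitely many modes with $\omega'<1/x_i$. The main term is $(\pi k)^{-1}\int_1^{e^t}\omega'^{-2\Delta-1}d\omega'$. Restoring $H$,

$$\boxed{\;N_{ln}(t)=\frac{1-e^{-2\Delta Ht}}{2\pi\Delta\,j_{l,n}}+O(1)\;}\tag{3.7}$$

with a remainder bounded uniformly for $t\ge0$ and $0\le m\le H$. In particular,

$$N_{ln}(t)=\frac{Ht}{\pi j_{l,n}}+O(1)\quad(m=0),\qquad N_{ln}(\infty)=\frac{3H^2}{2\pi m^2j_{l,n}}+O(1)\quad(m\to0).\tag{3.8}$$

The limit $N_{ln}(\infty)$ exists for every $m>0$. To see this, choose $0<\delta<\min(1,\operatorname{Re}\Delta)$. Then $g$ and its first two derivatives are $O(e^{-\delta\tau})$, so $|G|+|xG_x|+|x^2G_{xx}|\le Cx^\delta$. The same splitting of $I$ gives $|\beta_{nn'}|\le Ck'^{-1/2-\delta}$, uniformly in $t$. Dominated convergence then applies in eqs. (3.1), (2.11) and (2.5).

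Let us compare with the adiabatic equation $\ddot q+(k^2/a^2-\lambda/\eta^2)q=0$. For light fields its "in" solution behaves as $q_0\zeta^{\Delta-1}$, with $q_0\ne0$ by the Wronskian normalisation. The adiabatic coefficient $\beta_k$ is, up to a phase, the value at $\eta_*$ of $W=q\dot q^{(f)}-\dot qq^{(f)}$, where $q^{(f)}=w(\omega\zeta)/\sqrt{2\omega}$. At late times,

$$\dot W=(k^2/a^2-\omega^2)\,q\,q^{(f)}\simeq\text{const}\times(\zeta-\zeta_*)\,\zeta^{2\Delta-2}.$$

Hence $|\beta_k|^2\propto t^2$ for $m=0$, and the final value scales as $m^{-4}$ for small $m$. Both powers disagree with eq. (3.8), however slow the wall or high the mode. The still faster growth $|\eta_*|^{-4(p-1)}$ estimated in Ref. [1] is obtained by also freezing the frequency of the "in" mode at its initial value.

### B. The final spectrum

Let $m>0$. Appendix B shows that

$$\mathcal A(u,m)\equiv\lim_{n\to\infty}j_{l,n}N_{ln}(\infty)=\frac1\pi\int_0^\infty|J(\rho)|^2\,\frac{d\rho}\rho,\tag{3.9}$$

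where

$$J(\rho)=\rho\int_0^\infty e^{-\rho Y}\Big[f(Y)+\int_0^\infty R(y)f(Ye^{-y})\,dy\Big]dY,\qquad f\big((1-v)z\big)=\sqrt{\frac{2z}\pi}\,K_p(z)\sinh(vz).\tag{3.10}$$

For imaginary $s$ the Mellin transform of $J$ converges absolutely, and eq. (3.1) gives

$$\hat J(s)=\int_0^\infty J(\rho)\rho^{s-1}d\rho=\frac{\Gamma(1+s)}{D_\nu(s,\xi_0)}\int_0^\infty f(Y)Y^{-s-1}dY .$$

Put $\Gamma_s=\Gamma(-s-\nu)\Gamma(1-s+\nu)$. For $|y|<1$, eqs. 10.43.22 and 14.2.3 of Ref. [11] give

$$\int_0^\infty z^{-s-1}e^{-yz}\sqrt{\frac{2z}\pi}K_p(z)\,dz=\Gamma_s(1-y^2)^{s/2}\mathsf P^s_\nu(y),\qquad \frac{d}{dy}\frac{\mathsf P^s_\nu(-y)}{\mathsf P^s_\nu(y)}=\frac{2}{\Gamma_s(1-y^2)\mathsf P^s_\nu(y)^2}.$$

The first identity holds for $\operatorname{Re}s<\frac12-\operatorname{Re}p$. The difference between its values at $y=\mp v$ continues analytically to $\operatorname{Re}s<\operatorname{Re}\Delta$. Therefore

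$$\hat J(s)=\frac{\Gamma_s\,[\mathsf P^s_\nu(-v)-\mathsf P^s_\nu(v)]}{2\,\mathsf P^{-s}_\nu(v)}=\frac{\mathsf P^s_\nu(v)}{\mathsf P^{-s}_\nu(v)}\int_0^{\xi_0}\frac{d\xi}{\mathsf P^s_\nu(\tanh\xi)^2}.$$

The prefactor is a phase for $s=i\kappa$, because $\lambda$ is real. Plancherel's theorem now yields

$$\boxed{\;N_{ln}(\infty)\underset{n\to\infty}{\sim}\frac{\mathcal A(u,m)}{j_{l,n}},\qquad \mathcal A=\frac1{2\pi^2}\int_{-\infty}^\infty d\kappa\,\bigg|\int_0^{\operatorname{arcsinh}u}\frac{d\xi}{\mathsf P_\nu^{i\kappa}(\tanh\xi)^2}\bigg|^2.\;}\tag{3.11}$$

The amplitude $\mathcal A$ is positive and independent of $l$.

### C. The Minkowski case

For $m^2=2$, eq. (2.1) also describes a massless field in flat spacetime, inside a uniformly accelerated sphere that is stopped at velocity $v$. Here $\mathsf P_0^{i\kappa}(\tanh\xi)=e^{i\kappa\xi}/\Gamma(1-i\kappa)$, so

$$\mathcal A_{\rm M}=\int_0^\infty\frac{\sin^2\kappa\xi_0}{\sinh^2\pi\kappa}\,d\kappa=\frac1{2\pi}\Big(\frac{\operatorname{artanh}v}{v}-1\Big).\tag{3.12}$$

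This case serves as a check, since creation by a jump in velocity is familiar from one-dimensional cavities [12]. First-order perturbation theory gives $|\beta_{nn'}|=v\sqrt{kk'}/(k+k')^2$ for such a jump, and hence $N\simeq v^2/(6\pi k)$. This agrees with eq. (3.12) at small $v$.

### D. The de Sitter–de Sitter case

*a. Monotonicity for $0<m^2\le2$.* Eq. (A1) writes $1-D_\nu(s,\xi)$ as the Laplace transform of

$$-B_\nu(\xi,y)=\frac{e^{-y}}{1+e^{2\xi}}\sum_{j\ge0}\lambda\pi_jZ^j,\qquad \pi_j=\prod_{h=1}^j(1-b_h),\qquad b_h=\frac{\lambda}{h(h+1)},$$

where $0\le Z<1/2$. In this mass range $0\le b_h<1$, so $-B_\nu\ge0$. Moreover,

$$\partial_\lambda(\lambda\pi_j)=\pi_j-\sum_{h\le j}b_h\prod_{h'\le j,\ h'\ne h}(1-b_{h'})\ge-1,$$

because the sum is the probability that exactly one of $j$ independent events occurs. The $\lambda$-derivative of the series is thus at least $1-\sum_{j\ge1}Z^j>0$. Hence $-B_\nu$ increases strictly with $\lambda$.

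The integral of $-B_\nu$ over $y$ is $1-\mathsf P_\nu(\tanh\xi)$, which is less than $1$ by Appendix A. For imaginary $s$ we can therefore expand

$$\frac1{\mathsf P_\nu^{-s}(\tanh\xi)}=e^{s\xi}\,\Gamma(1+s)\sum_{j\ge0}[1-D_\nu(s,\xi)]^j .$$

Also, $\Gamma(1+s)=\int_{-\infty}^\infty e^{-sy}\exp(-y-e^{-y})\,dy$. It follows that $\mathsf P_\nu^{i\kappa}(\tanh\xi)^{-2}$ is the Fourier transform of a positive function $\varrho(\xi,y)$ that increases strictly with $\lambda$. Eq. (3.11) becomes

$$\mathcal A=\frac1\pi\int_{-\infty}^\infty dy\,\Big[\int_0^{\xi_0}\varrho(\xi,y)\,d\xi\Big]^2.\tag{3.13}$$

Thus $\mathcal A$ increases strictly with $u$ and decreases strictly with $m$. In particular, $\mathcal A>\mathcal A_{\rm M}$ for $0<m^2<2$.

*b. Slow walls and light fields.* For small $\kappa$ and small $y,\Delta\ge0$, Taylor expansion gives $\mathsf P^{i\kappa}_\nu(y)=(y+\Delta-i\kappa)[1+o(1)]$. The inner integral in eq. (3.11) is then asymptotic to $v/[(\Delta-i\kappa)(v+\Delta-i\kappa)]$. Values of $\kappa$ bounded away from zero contribute only $O(v^2)$ to $\mathcal A$. Therefore

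$$\mathcal A\sim\frac{v^2}{2\pi\Delta(v+\Delta)(v+2\Delta)}\qquad(v,\Delta\to0).\tag{3.14}$$

For $v\gg\Delta$ this is $1/(2\pi\Delta)$, in agreement with eq. (3.7), which was derived by a different method.

*c. Fast walls.* For fixed $m>0$, Appendix A gives $|D_\nu(i\kappa,\xi)^{-2}-1|\le Ce^{-2\xi}$ for real $\kappa$ and $\xi\ge0$. By the triangle inequality in eq. (3.11), $\sqrt{\mathcal A}-\sqrt{\mathcal A_{\rm M}}$ is bounded as a function of $u$. Hence, for every nonzero mass,

$$\mathcal A\sim\frac{\ln u}{2\pi}\qquad(u\to\infty).\tag{3.15}$$

*d. Heavy fields.* Put $p=i\mu$ and $\tanh\xi=\cos\theta$, so that $\theta_0\le\theta\le\pi/2$ with $\theta_0=\operatorname{arccot}u$. The Mehler–Dirichlet integral (eq. 14.12.1 of Ref. [11]) and Watson's lemma give, as $\mu\to\infty$,

$$\mathsf P^{i\kappa}_\nu(\cos\theta)=\frac{\sqrt{2/\pi}\,(\sin\theta)^{i\kappa}}{\Gamma(\frac12-i\kappa)}\int_0^\theta\frac{\cosh\mu\phi\;d\phi}{(\cos\phi-\cos\theta)^{1/2+i\kappa}}\sim\frac{\mu^{i\kappa}e^{\mu\theta}}{\sqrt{2\pi\mu\sin\theta}}.$$

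This is uniform for $|\kappa|\le1$, and that range alone yields $\mathcal A\ge ce^{-4\mu\theta_0}$.

For an upper bound we use the classical product formula

$$|\mathsf P^{i\kappa}_\nu(\cos\theta)|^2=\sum_{j\ge0}\frac{(-\nu)_j(\nu+1)_j(\frac12)_j}{j!\,|\Gamma(j+1+i\kappa)|^2}\sin^{2j}\theta .$$

It is the series solution of the third-order equation obeyed by products of Legendre functions. All its terms are nonnegative for $m^2\ge2$. The left side is therefore at least $\mathsf P_\nu(v)^2$, and at least $\sinh(\pi\kappa)/(\pi\kappa)$. Using the first bound for $|\kappa|<\mu$ and the second elsewhere gives $\mathcal A\le C\mu^3e^{-4\mu\theta_0}$. Thus

$$\ln\mathcal A=-\frac{4m}{H}\operatorname{arccot}u+O\Big(\ln\frac mH\Big).\tag{3.16}$$

Since $4\operatorname{arccot}u<2\pi$, the amplitude is exponentially larger than the Gibbons–Hawking factor $e^{-2\pi m/H}$. The length $\theta_0/H$ is the geodesic radius of the Euclidean bubble. Eq. (3.16) is thus a curved-space counterpart of the factor $e^{-4mR_b}$ found in Ref. [7] for heavy fields inside a flat-space bubble of nucleation radius $R_b$.

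## IV. Discussion

We have solved the de Sitter–de Sitter model of Ref. [1] with all mode couplings included. The trends found there numerically hold for the exact high-frequency spectrum when $m^2\le2H^2$. The adiabatic approximation, however, gives the wrong dependence on time and mass for light fields.

Eq. (3.6) shows why. For a massless field each coefficient $\beta_{nn'}$ stays bounded, but every "in" mode that has left the horizon feeds a given "out" mode, with $|\beta_{nn'}|^2\simeq1/(kk')$. Each e-fold then adds $1/(\pi k)$ particles. A diagonal approximation cannot describe this process.

The asymptotic results hold at fixed $l$ and $u$, and the remainder in eq. (3.7) is not uniform as $u\to0$. Indeed, for $m=0$ the kernel is $R(y)=(1-v)e^{-vy}$, which has a relaxation time $1/(vH)$. Earlier times are covered by the exact formula (2.11). We have not treated the hyperbolic-tangent profile that Ref. [1] uses in flat spacetime, since it lacks the symmetry exploited here.

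We have also restricted attention to numbers per mode. At finite $t$, the "out" vacuum corresponds to stopping the wall suddenly, which is known to make the total number and energy diverge in one-dimensional cavities [12, 13]. This does not affect the leading term of eq. (3.7), because the "in" modes with $\omega'>1/x_*$ contribute only to the remainder. A study of back-reaction would require the renormalised stress tensor, for which eq. (2.10) supplies the modes.

## Appendix A: Properties of the kernel

Insert $1/(1+s)_{j+1}=\int_0^\infty e^{-(s+1)y}(1-e^{-y})^j\,dy/j!$ in the series (2.9). This gives

$$D_\nu(s,\xi)=1+\int_0^\infty B_\nu(\xi,y)e^{-sy}dy,\qquad B_\nu=-\frac{\lambda e^{-y}}{1+e^{2\xi}}\sum_{j\ge0}Z^j\prod_{h=1}^j\Big(1-\frac{\lambda}{h(h+1)}\Big),\tag{A1}$$

with $Z=(1-e^{-y})/(1+e^{2\xi})$. Hence $B_\nu$ and its $y$-derivatives are analytic in $\xi$, and are $O(e^{-2\operatorname{Re}\xi-y})$, in a narrow half-strip about $[0,\infty)$. The same holds for $B_l$, with $\lambda$ replaced by $l(l+1)$.

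We claim that $D_\nu(s,\xi_1)\ne0$ for $\operatorname{Re}s\ge0$ and $\xi_1\ge0$, unless $m=\xi_1=0$. The function $E=e^{-s\xi}D_\nu(s,\xi)$ obeys $E''+\lambda\operatorname{sech}^2\!\xi\,E=s^2E$. The function $T=\tanh\xi$ obeys this equation with $\lambda=2$ and $s=0$. Suppose that $E(\xi_1)=0$.

(i) If $\operatorname{Re}s>0$, integration by parts gives

$$-s^2\int_{\xi_1}^\infty|E|^2d\xi=\int_{\xi_1}^\infty\big(|E'-ET'/T|^2+m^2\operatorname{sech}^2\!\xi\,|E|^2\big)d\xi\ge0,$$

which is impossible for such $s$.

(ii) If $s$ is imaginary and nonzero, the Wronskian of $E$ and $E^*$ is a nonzero constant, so $E$ cannot vanish.

(iii) If $s=0$ and $m=0$, then $E=T$, which vanishes only at the origin. If $s=0$ and $m>0$, then $E$ is real and tends to $1$. Take $\xi_1$ to be its largest zero, so that $E'(\xi_1)>0$. Integrating $(ET'-E'T)'$ gives

$$-E'(\xi_1)T(\xi_1)=m^2\int_{\xi_1}^\infty\operatorname{sech}^2\!\xi\,ET\,d\xi>0,$$

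a contradiction. This proves the claim, and shows that $\mathsf P_\nu(\tanh\xi)>0$.

By eq. (A1), $D_\nu(s,\xi_0)=1+B_\nu(\xi_0,0)/(s+1)+O(|s|^{-2})$ at large $|s|$ in $\operatorname{Re}s\ge-1/2$. It therefore has no zeros in some half-plane $\operatorname{Re}s\ge-\epsilon$. Inverting the Laplace transform of $1/D_\nu-1$ along $\operatorname{Re}s=-\epsilon$ gives $|R(y)|\le Ce^{-\epsilon y}$. By continuity, the constants can be chosen uniformly for bounded $m$.

Now let $\chi(\sigma)=\int e^{-s\sigma}\hat g(s)\,ds/(2\pi i)$. On the wall, eq. (2.10) reads

$$g(\tau)=\chi(\tau)+\int_0^\infty B_l(\tau,y)\,\chi(\tau+y)\,dy .$$

The $j$-th iterated kernel of this Volterra equation is bounded by $C^je^{-2\operatorname{Re}\tau-y}/(j-1)!$. Hence $\chi(\tau)=g(\tau)+\int_0^\infty\tilde B(\tau,y)g(\tau+y)\,dy$, with $\tilde B$ analytic in $\tau$ and $O(e^{-2\operatorname{Re}\tau-y})$.

On $\mathcal L$ we have $\tau-\tau_i=\xi-\xi_0=(\sigma-\tau_i)/2$, so $B_\nu(\xi,y)$ and $B_l(\tau,y)$ are both $O(e^{-\operatorname{Re}\sigma-y})$. The multiplier $D_\nu(s,\xi)D_l(s,\tau)/D_\nu(s,\xi_0)$ in eq. (2.10) is then the Laplace transform of $\delta(y)+R(y)+O(e^{-\operatorname{Re}\sigma-\epsilon y})$. Composing this kernel with $1+\tilde B$ gives eq. (3.1) and the bound on $Q$. The bounds on its derivatives follow from Cauchy's estimate.

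Finally, $G(\tau_i)=g(\tau_i)$ for arbitrary wall data, so

$$R(y)+Q(\tau_i,y)=0.\tag{A2}$$

## Appendix B: The high-frequency limit

Here we derive eq. (3.9). Take $m>0$ and $t=\infty$, and decrease $\epsilon$ if necessary so that $\epsilon\le\delta$, with $\delta$ as in Section III A. All estimates are uniform in $n$ and $n'$.

For $\omega|x|\ge1$, the Hankel expansions give on the wall

$$g=A_+e^{i\omega\theta_+}+A_-e^{i\omega\theta_-},\qquad \theta_\pm=\zeta\pm(a-a_f)=\frac{2a_f}{e^{\sigma\pm\xi_0}\mp1},\tag{B1}$$

with $A_\pm$ analytic and bounded. For $\omega|x|\le1$ we have $g=O(|\omega x|^\delta)$.

Put $\operatorname{Im}\sigma=-\vartheta$, with $0\le\vartheta\le d$ and $d$ small. Then $\operatorname{Im}\theta_\pm\ge c\vartheta|x|$, and eq. (3.1) yields

$$|g|\le C\min(1,|\omega x|^\delta)\,e^{-c\vartheta\omega|x|},\qquad |G|\le C\min\big(|\omega x|^\epsilon,\ |\vartheta\omega x|^{-\epsilon}\big).\tag{B2}$$

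We may thus deform the contour in eq. (2.11) into a horizontal line from $\sigma=\infty-id$ to $\tau_i-id$, followed by a vertical segment ending at $\tau_i$. Along this contour, eq. (3.2) gives

$$2\,dU^{(i)}_{n'}=e^{i\omega'}\big[\omega'e^{i\omega'(x-x_i)}+O(e^{-c\vartheta\omega'|x|})+O(1/\omega')\big]dx.\tag{B3}$$

*a. Vertical segment.* By eq. (A2), $G=g+O(\vartheta)$ there. The wall is initially at rest, so $\theta_\pm-\theta_\pm(\tau_i)=x-x_i+O(\vartheta^2)$. Since $\omega\vartheta^2e^{-c\omega\vartheta}\le C\vartheta$, eq. (B1) implies

$$G=g(\tau_i)\,e^{i\omega(x-x_i)}+O(\vartheta).$$

Let $V$ be the integral of $2G\,dU^{(i)}_{n'}$ over this segment. Eqs. (B3) and (3.2) give

$$V=-ie^{i\omega'}g(\tau_i)\frac{\omega'}{\omega+\omega'}+O(1/\omega')=\Omega_0+O(1/\omega').$$

By eqs. (B2) and (3.2), both $V$ and $\Omega_0$ are also $O((\omega'/\omega)^\epsilon)$. Multiplying the two bounds on $\Omega_0-V$, we find $\sum_{n'}|\Omega_0-V|^2/k'=O(\omega^{-\epsilon})$.

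*b. Horizontal line.* The error terms in eq. (B3) contribute $O(\omega^{-\epsilon}\omega'^{\epsilon-1})$ to the integral. Their squares, summed with weight $1/k'$, also tend to zero. Up to a phase, the main term is

$$J_\omega(\rho)=\omega'\int G\,e^{i\omega'x}dx,\qquad \rho=\omega'/\omega,$$

and eq. (B2) gives $|J_\omega(\rho)|\le C\min(\rho,1/\rho)^\epsilon$.

Let $\omega\to\infty$ at fixed $\sigma-\ln\omega$. Then $\omega x$ tends to a point $X$ on the ray $\arg X=d$, the kernel $Q$ tends to zero, and

$$g\to-w(z)\sin(vz),\qquad z=X/(1-v).$$

By dominated convergence, $J_\omega$ converges uniformly on compact subsets of $\rho>0$. Rotating the ray to $X=iY$ and using $w(iz)=\sqrt{2z/\pi}\,K_p(z)$ identifies the limit as the function $J$ of eq. (3.10).

Therefore

$$kN_{ln}(\infty)=\sum_{n'}\frac{|J_\omega(\omega'/\omega)|^2}{k'}+o(1).$$

The spacing of the $k'$ tends to $\pi$, so this is a Riemann sum for the integral in eq. (3.9). The bound on $J_\omega$ controls both of its tails, which completes the derivation.
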